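\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\chF}{\mathbf{1}}

\begin{document}
\title[Quasiperiodic model sets and their correlations]
{How quasiperiodic model sets are determined by finitely many point correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every regular model set whose internal group is a Lie group is
determined by its correlations of order at most $\max(3,2r+4s+2)$. Here $s$ is
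the dimension of the maximal compact subgroup of the internal group, and $r$ is
the number of generators of the dual of that subgroup. No condition is placed on
the extinctions. The case $r=0$ contains the theorem of Deng and Moody on real
internal spaces. For $s=0$ the bound is optimal, and it shows in particular that
every subset of a finite cyclic group is determined by its $4$-point correlation,
as suggested by Gr\"unbaum and Moore.

For the internal group $\ZZ_p$ the $2$- and $3$-point correlations suffice,
whereas for an infinite-dimensional torus no finite number need suffice.
\end{abstract}
\maketitle

\section{Introduction}

A diffraction experiment measures the $2$-point correlation of a structure, and
different structures can share it. The natural remedy is to add the correlations
of orders $3,4,\dots$, and one would like to know how many of them are needed.

For regular model sets, Deng and Moody \cite[Thm.~3]{DM} proved that orders $2$
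and $3$ are enough if the zero set of the Fourier transform of the window has no
interior points. This covers all real internal spaces. It can fail once the
internal group has a non-trivial compact subgroup, and so can the conclusion
\cite[\S7]{DM}. Lenz and Moody \cite{LM} showed that order $2n+1$ is enough
whenever every element of the Fourier module is a sum of $n$ positions of Bragg
peaks. This again requires information about the extinctions.

Bounds that need no such information are known for periodic structures.
Gr\"unbaum and Moore \cite{GM} proved that order $6$ determines any rational
function on a finite cyclic group, and Pebody \cite{Pebody} solved the problem
for multisets in finite Abelian groups. For rational functions on a group with
$r$ generators, Casper and Orozco \cite{CO} give the bounds $2r+2$ for groups of
odd order and $3r+3$ in general, the latter being sharp; see also \cite{AB}. For
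\emph{subsets} of a cyclic group, Gr\"unbaum and Moore showed that order $4$
suffices if the first Fourier coefficient is not zero, and suggested that this
hypothesis is unnecessary (see \cite[\S1.1]{KK}). The unconditional statement is
quoted in \cite[\S7.4]{DM}, but we know of no earlier proof of it for groups of
even order.

Our main result (Thm.~\ref{main}) applies to all regular model sets whose internal
group is a Lie group $\RR^m\times\ZZ^n\times K$, with $K$ compact. These are the
quasiperiodic ones, that is, those with a finitely generated Fourier module. If
$K$ has dimension $s$ and its dual has $r$ generators, then the correlations up to
order
\[ \max(3,\,2r+4s+2) \]
determine the model set, whatever its window. For finite non-trivial $K$ this is
$2r+2$. In the periodic case it improves $3r+3$ to $2r+2$ for sets, and confirms
the suggestion of Gr\"unbaum and Moore (Thm.~\ref{finite}). Outside the Lie
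groups, we show that for $K=\ZZ_p$ orders $2$ and $3$ always suffice
(Thm.~\ref{padic}).

The examples of \S\ref{CE} show that order $2r+1$ is insufficient for every
$r\ge1$ and every $s\le r$. So the bound is optimal for $s=0$, and within a factor
of $3$ of optimal in all cases. We have not been able to decide whether the term
$4s$ can be removed. We also give a single model set which no finite number of
correlations determines.

As in \cite{DM}, the problem is moved to internal space and becomes one of
extending a partially defined character. The obstruction lies in an extension of
the dual of $K$, and the $4$-point correlation allows the window to be lifted to
the dual of this extension (\S\ref{phases}). For finite groups, an argument modulo
$2$ then finishes the proof (\S\ref{fin}). Tori need two more ingredients. One is
a symmetry of the closure of the spectrum of a set (\S\ref{closure}). The other is
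a gap theorem in several variables: the spectrum of a non-zero function on a torus
that vanishes on an open set has positive density along some lattice direction
(\S\ref{gap}).

\section{Model sets}\label{ms}

We follow the conventions of \cite{DM}. A \emph{cut and project scheme}
$(\RR^d,H,\cL)$ consists of a compactly generated locally compact Abelian group
$H$ and a lattice $\cL\subset\RR^d\times H$ which projects injectively to $\RR^d$
and densely to $H$. Let $L$ be its image in $\RR^d$, and let $x\mapsto x^\star$ be
the resulting map $L\to H$. The Haar measure $\theta$ of $H$ is normalized so that
$\cL$ has covolume $1$.

A \emph{window} will be a non-empty compact set $\Sigma\subset H$ which is the
closure of its interior and has a boundary of measure $0$. The \emph{regular model
sets} with this window are the sets
\[ x+\{u\in L: y+u^\star\in\Omega\},\qquad
x\in\RR^d,\quad y\in H,\quad \Sigma^\circ\subset\Omega\subset\Sigma . \]
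The \emph{$k$-point correlation} gives to $(x_1,\dots,x_{k-1})$ the frequency per
unit volume of the pattern $\{0,x_1,\dots,x_{k-1}\}$. By \cite[Prop.~1]{DM} it is
supported on $L^{k-1}$, where it equals
$\cI^{(k)}_\Sigma(x_1^\star,\dots,x_{k-1}^\star)$, with
\[ \cI^{(k)}_\Sigma(w_1,\dots,w_{k-1})
:=\theta\Big(\Sigma\cap\bigcap_{j}(\Sigma-w_j)\Big). \]
This function is continuous and $L^\star$ is dense, so it carries the same
information as the correlation. It determines $\cI^{(j)}_\Sigma$ for all $j\le k$.

We call the scheme \emph{reduced} for $\Sigma$ if $\Sigma-\Sigma$ generates $H$
and $\Sigma$ has no non-zero period. This can always be arranged, by translating
$\Sigma$, passing to an open subgroup of $H$, and factoring out the compact group
of periods. In a reduced scheme, $L$ is generated by the support of the $2$-point
correlation, and $H$ is the Hausdorff completion of $L$ for the pseudo-metric
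$\cI^{(2)}_\Sigma(0)-\cI^{(2)}_\Sigma(x^\star-y^\star)$. Thus regular model sets
with the same $2$-point correlation have the same reduced scheme
(\cite{BM}, \cite[\S5]{DM}).

A regular model set is \emph{determined by its correlations up to order $k$} if,
for any regular model set with the same $k$-point correlation, the two windows in
their common reduced scheme are translates of each other. All the correlations
then agree. Nothing is assumed about the internal group of the second model set.

We can write $H=A\times K$, where $A=\RR^m\times\ZZ^n$ and $K$ is the maximal
compact subgroup. Put $\Gamma:=\widehat K$. In all that follows $\Gamma$ is
countable. The group $H$ is a Lie group exactly when $\Gamma$ is finitely
generated. In that case $r$ denotes the least number of generators of $\Gamma$,
and $s=\dim K$ its rank. Passing to the reduced scheme replaces $\Gamma$ by a
subgroup of a quotient, so it increases neither $r$ nor $s$.

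Dual groups are written additively, and $\TT=\RR/\ZZ$. For a subset $S$ of an
Abelian group, $[j]S$ is the set of sums of $j$ elements of $S$, and $[0]S=\{0\}$.

\section{Correlations and phases}\label{phases}

The \emph{spectrum} of a function on a compact Abelian group is the set of
characters at which its Fourier coefficient is not zero. A non-empty subset $S$ of
a countable Abelian group is a \emph{Boolean spectrum} if it is the union of the
spectra of a family of indicator functions of Borel subsets of the dual group. It
is \emph{regular} if these subsets can be taken to have boundaries of measure $0$.
We always have $0\in S=-S$.

For a window $\Sigma\subset A\times K$, put $f:=\chF_\Sigma$ and
\[ f_\chi(a):=\int_K f(a,x)\overline{\chi(x)}\,dx,\qquad
S:=\{\chi\in\Gamma: f_\chi\ne0 \text{ in } L^1(A)\}. \]
If the scheme is reduced then $S$ generates $\Gamma$, since its annihilator in $K$
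consists of periods of $\Sigma$.

\begin{lemma}\label{slices}
The set $S$ is a regular Boolean spectrum. The image of a (regular) Boolean
spectrum in a quotient group is a (regular) Boolean spectrum.
\end{lemma}

\begin{proof}
For almost every $a$, the slice $\{x:(a,x)\in\Sigma\}$ has a null boundary and
$f_\chi(a)=0$ for all $\chi\notin S$. These slices form the required family.

The dual of a quotient is a closed subgroup $G'$ of the dual group $G$. For
$E\subset G$ and $x\in G$, consider the slice $(E-x)\cap G'$. As a function of $x$,
its Fourier coefficient at $\rho$ is the part of the Fourier series of $\chF_E$
that lies above $\rho$. It vanishes almost everywhere exactly when $\rho$ is not in
the image of the spectrum. We again discard a null set of $x$ and take the
remaining slices.
\end{proof}

\begin{prop}\label{phase}
Let $\Sigma,\Sigma'\subset H$ be windows with
$\cI^{(k)}_\Sigma=\cI^{(k)}_{\Sigma'}$, where $k\ge3$. After a translation of
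$\Sigma'$, the function $g:=\chF_{\Sigma'}$ satisfies $g_\chi=0$ for
$\chi\notin S$ and $g_\chi=c(\chi)f_\chi$ for $\chi\in S$. Here $c:S\to U(1)$, and
\[ c(\chi_1)\cdots c(\chi_j)=1\quad\text{whenever}\quad
\chi_1+\dots+\chi_j=0,\quad \chi_i\in S,\quad j\le k . \]
\end{prop}

\begin{proof}
Taking Fourier transforms, the hypothesis says that
\begin{equation}\label{products}
\prod_{i=1}^j\widehat{f_{\chi_i}}(\xi_i)=\prod_{i=1}^j\widehat{g_{\chi_i}}(\xi_i)
\quad\text{if}\quad \sum_{i}(\xi_i,\chi_i)=0\in\widehat A\times\Gamma,\quad j\le k .
\end{equation}
In particular $|\widehat{f_\chi}|=|\widehat{g_\chi}|$. These transforms are real
analytic on the connected group $\widehat A$. So for $\chi\in S$ the quotient
$\phi_\chi:=\widehat{g_\chi}/\widehat{f_\chi}$ is defined and continuous off a
closed null set, and has modulus $1$.

By \cite[Prop.~2]{DM}, a continuous $U(1)$-valued function, defined on a dense open
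set containing $0$ and multiplicative wherever this makes sense, is the
restriction of a character. By \eqref{products} this applies to $\phi_0$, so after
translating $\Sigma'$ by an element of $A$ we have $\phi_0=1$. The triple
$(\xi,\chi)$, $(\xi'-\xi,0)$, $(-\xi',-\chi)$ in \eqref{products} now gives
$\phi_\chi(\xi)=\phi_\chi(\xi')$ for almost all $(\xi,\xi')$. Thus $\phi_\chi$ is a
constant $c(\chi)$. The last assertion is \eqref{products} at a generic point of
$\xi_1+\dots+\xi_j=0$.
\end{proof}

In this situation put
\[ \tS:=\{(\chi,c(\chi)):\chi\in S\}\subset\Gamma\times U(1). \]
Let $\tG$ be the group generated by $\tS$, with the discrete topology, and let $Z$
be the kernel of $\tG\to\Gamma$. We may regard $Z$ as a subgroup of $U(1)$; it
plays the part of the cycle function of \cite{LM}. Prop.~\ref{phase} says that
\begin{equation}\label{noshort}
Z\cap[k]\tS=\{0\}.
\end{equation}
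If $Z=\{0\}$ then $c$ extends to a character of the group generated by $S$, and
hence of $\Gamma$. Then $g$ is almost everywhere a translate of $f$, and so
$\Sigma'$ is a translate of $\Sigma$. Our task is therefore to show that a
non-zero $Z$ would violate \eqref{noshort}.

The next lemma rests on the fact, used in \cite{GM,JK}, that correlations of low
order recognize indicator functions.

\begin{lemma}\label{lift}
If $k\ge4$ then $\tS$ is a Boolean spectrum in $\tG$.
\end{lemma}

\begin{proof}
For $h\in L^2(K)$ with spectrum in $S$, let $\tilde h$ be the function on the dual
of $\tG$ obtained by replacing each $\chi$ in its Fourier series by
$(\chi,c(\chi))$. This map is an isometry and preserves real functions. It is
enough to show that it preserves indicator functions.

By \eqref{noshort}, at most four elements of $\tS$ have sum $0$ exactly when their
images in $S$ do. Hence $\int\tilde h^j=\int h^j$ for $j\le4$ when $h$ is a
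trigonometric polynomial. Now let $h$ be an indicator function. Convolving with
Fej\'er kernels, we obtain trigonometric polynomials $h_i\to h$ in $L^2$, with
spectra in $S$ and $0\le h_i\le1$. A subsequence of $\tilde h_i$ converges almost
everywhere to $\tilde h$, and by Fatou's lemma
\[ \int\tilde h^2(1-\tilde h)^2\le\lim_i\int h_i^2(1-h_i)^2=0 .\qedhere \]
\end{proof}

\section{Finite groups}\label{fin}

The use of Galois conjugation in the following proof is standard
\cite{GM,Pebody,CO}. The additional step is the reduction modulo $2$.

\begin{prop}\label{sumset}
Let $\Gamma$ be a finite Abelian group with $\nu$ generators, and let $S$ be a
Boolean spectrum which generates $\Gamma$. Then every element of prime power order
lies in $[2\nu]S$.
\end{prop}

\begin{proof}
Fix a prime $p$ and write $\Gamma=\Gamma_p\oplus\Gamma'$, where $\Gamma_p$ is the
Sylow subgroup. Let $\chi_p$ be the component of $\chi$ in $\Gamma_p$, and put
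$D:=(S-S)\cap\Gamma_p$. We show that $\Gamma_p=[\nu]D$.

If $u$ is prime to $|\Gamma|$, the Fourier coefficient of an indicator function at
$u\chi$ is a Galois conjugate of its coefficient at $\chi$. So $uS=S$, and $D$ is
stable under multiplication by integers prime to $p$. For such multipliers
$u,u'\equiv1\pmod{|\Gamma'|}$ we have $u\chi-u'\chi=(u-u')\chi_p$. Every even
residue modulo $|\Gamma_p|$ is a difference of two units. Therefore
\begin{equation}\label{even}
2\ZZ\chi_p\subset D\qquad(\chi\in S).
\end{equation}
Any generating set of a finite Abelian $p$-group with $\nu$ generators contains a
generating subset of size at most $\nu$. For odd $p$ this finishes the proof.

Let $p=2$. We claim that $D$ generates $\Gamma_2$. Write the dual group as
$G_2\oplus G'$, and suppose that $t\in G_2$ annihilates $D$. For an indicator
function $F$ with spectrum in $S$, and $\tau\in\Gamma'$, put
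\[ F_\tau(x):=\sum_{y\in G'}F(x+y)\overline{\tau(y)}\qquad(x\in G_2). \]
Any two characters in the spectrum of $F_\tau$ differ by an element of $D$. Hence
$F_\tau(x+t)=\lambda_\tau F_\tau(x)$, where $\lambda_\tau$ is a root of unity whose
order is a power of $2$. Let $\fp$ be a prime above $2$ in
$\ZZ[e^{2\pi i/|\Gamma|}]$. Then $\lambda_\tau\equiv1\pmod\fp$. Since
\[ |G'|\,F(x+y)=\sum_\tau F_\tau(x)\tau(y) \]
and $|G'|$ is odd, we get $F(\cdot+t)\equiv F\pmod2$. As $F$ takes only the values
$0$ and $1$, $t$ is a period of $F$. Thus $t$ annihilates $S$, so $t=0$. This proves
the claim.

Now let $z\in\Gamma_2$. By the claim there are $\xi_1,\dots,\xi_j\in D$,
independent modulo $2\Gamma_2$, with $z\equiv\xi_1+\dots+\xi_j\pmod{2\Gamma_2}$.
The subgroup $B:=\langle\xi_1,\dots,\xi_j\rangle+2\Gamma_2$ contains $z$ and needs
at most $\nu$ generators. The $\xi_i$ are independent modulo $2B$, and $2\Gamma_2$
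is generated by the elements $2\chi_2$ with $\chi\in S$. So $B$ is generated by the
$\xi_i$ and at most $\nu-j$ of these elements. When $z$ is written in terms of
these generators, reduction modulo $2\Gamma_2$ shows that the coefficient of each
$\xi_i$ is odd. Every term therefore lies in $D$.
\end{proof}

This already settles the periodic case.

\begin{theorem}\label{finite}
Let $K$ be a finite Abelian group with $r\ge1$ generators. Two subsets of $K$ with
the same $(2r+2)$-point correlation are translates of each other. In particular, a
subset of $\ZZ/N\ZZ$ is determined up to translation by its $4$-point correlation.
\end{theorem}

\begin{proof}
Apply \S\ref{phases} with $H=K$ and $k=2r+2$. The set $\tS$ is finite, so the
indicator functions of Lemma~\ref{lift} are trigonometric polynomials. Being
continuous, they are invariant under an open subgroup. So the elements of $\tS$
have finite order and $\tG$ is finite. Then $Z\subset U(1)$ is cyclic, and $\tG$
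has $r+1$ generators. By Prop.~\ref{sumset}, an element of $Z$ of prime order would
lie in $[2r+2]\tS$, contrary to \eqref{noshort}. Hence $Z=\{0\}$.
\end{proof}

\section{Closures of spectra}\label{closure}

In an infinite group a Boolean spectrum need not be stable under any dilation
other than $\pm1$. We show that its closures are. For $T\simeq\ZZ$ this follows
from Szeg\H{o}'s periodicity theorem, in the form given in \cite{BSW}. Our proof
combines the dilation argument of \cite{KS} with the Hilbert--Fekete method of
finding small integer polynomials.

\begin{prop}\label{dilate}
Let $S$ be a Boolean spectrum in a countable Abelian group $\Gamma$. Let $T$ be a
finitely generated subgroup of $\widehat\Gamma$, given the discrete topology, and
let $\Xi$ be the closure of $\{\chi|_T:\chi\in S\}$ in $\widehat T$. Then there is
an integer $M\ge2$ such that $u\,\Xi\subset\Xi$ for all $u$ prime to $M$.
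\end{prop}

\begin{proof}
We work with any uniformly bounded family $\cF$ of integer-valued measurable
functions on $\widehat\Gamma$, and define $\Xi=-\Xi$ from the union of their
spectra. An element $P=\sum a_t[t]$ of $\RR[T]$ acts by $PF=\sum a_tF(\cdot+t)$. It
is also a function $P(\omega)=\sum a_t\omega(t)$ on $\widehat T$. The annihilator
$I$ of $\cF$ in $\ZZ[T]$ consists of the elements that vanish on $\Xi$. So $I$ is a
radical ideal of a Noetherian ring.

\emph{Step 1: dilation.} Put $P^{(u)}:=\sum a_t[ut]$. Let $P\in I$, and let $q$ be
a prime greater than $\|P\|_1\sup_{\cF}\|F\|_\infty$. Then
$P^{(q)}F\equiv P^qF=0\pmod q$ and $|P^{(q)}F|<q$, so $P^{(q)}\in I$. This can be
repeated, since $\|P^{(q)}\|_1\le\|P\|_1$. Applying it to finitely many generators
of $I$, we find $M\ge2$ such that $P^{(u)}\in I$ for all $P\in I$ and all positive
$u$ prime to $M$. The zero set of $I$ in $\widehat T$ is therefore stable under
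these $u$. It remains to prove that this zero set is $\Xi$. Suppose that it
contains a point $\omega_0\notin\Xi$.

\emph{Step 2: reduction to a prime ideal.} Write $I$ as an irredundant intersection
of prime ideals. One of them, $\fp$, vanishes at $\omega_0$. Choose $Q_0\notin\fp$
lying in all the others. The family $Q_0\cF$ has annihilator $\fp$, and its set
$\Xi$ is no larger than before. So we may assume that $I=\fp$.

Then $\cO:=\ZZ[T]/\fp$ is a domain of characteristic $0$. The image of $T$ in its
unit group is generated by a root of unity $\zeta$ and multiplicatively independent
elements $x_1,\dots,x_b$, where $b\ge0$. Suppose that $\sum_ea_ex^e=0$ with
$a_e\in\ZZ[\zeta]$. Apply Step 1 to the new family, with $u=1+jM'$, where $M'$ is a
multiple of its $M$ and of the order of $\zeta$. This gives
$\sum_ea_ex^e(x^{M'e})^j=0$ for all $j\ge0$. By Vandermonde's determinant every
$a_e$ is $0$. Hence
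\[ \cO=\ZZ[\zeta][x_1^{\pm1},\dots,x_b^{\pm1}]. \]
The elements $\zeta^ix^e$ with $0\le i<\deg\zeta$ form a $\ZZ$-basis, which defines
norms $\|\cdot\|_1$ and $\|\cdot\|_2$ on $\cO\otimes\RR$. The zero set of $\fp$
contains a $b$-dimensional torus $Y$ through $\omega_0$, on which $\zeta$ is
constant and the $x_i$ are coordinates.

\emph{Step 3: Minkowski's theorem.} Put $\|P\|_*:=\sup_{\cF}\|PF\|_\infty$. This is
a seminorm on $\cO\otimes\RR$, and $\|P\|_*\ge1$ for all non-zero $P\in\cO$. Below,
$C$ denotes constants independent of $j$.

Since $\pm\omega_0\notin\Xi$, the Stone--Weierstrass theorem gives
$\psi\in\RR[T]$ with $|\psi|<1$ on $\Xi$ and $|\psi(\omega_0)|>2$. Let $\phi$ be a
smooth function on $\widehat T$, equal to $1$ on $\Xi$ and supported where
$|\psi|<1$. Then $\phi\psi^j\to0$ with all derivatives, so its Fourier coefficients
are bounded in $\ell^1$. It acts on $\cF$ as $\psi^j$ does, whence
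$\|\psi^j\|_*\le C$.

Let $U\subset Y$ be a product of arcs on which $|\psi|\ge2$. By Lagrange
interpolation in each variable, a Laurent polynomial $Q$ in the $x_i$ with
exponents $|e|_\infty\le D$ satisfies $\sup_Y|Q|\le C_U^D\sup_U|Q|$. Fix
$\epsilon\in(0,1)$ with $C_U^\epsilon\le4/3$. Let $E_j'$ be the space of all
$\psi^jQ$, where $Q$ has real coefficients and $|e|_\infty\le\epsilon j$. For a
suitable fixed $a$, it lies in the span $E_j$ of the basis elements with
$|e|_\infty\le aj$. Put $N:=\dim E_j\le Cj^b$. For $P=\psi^jQ\in E_j'$ we have
\[ \|P\|_1\ge\sup_U|P|\ge(3/2)^j\|Q\|_2,\qquad \|P\|_*\le C\|Q\|_1 . \]
Thus $\dim E_j'\ge c_0N$ with $c_0>0$ fixed, and
$\|P\|_*\le CN(2/3)^j\|P\|_2$ on $E_j'$. On all of $E_j$ we have
$\|P\|_*\le CN\|P\|_2$.

Extend an orthonormal basis of $E_j'$ to one of $E_j$. The set
$\{\|P\|_*\le1/2\}$ then contains a box centred at $0$ of volume at least
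\[ 2^N(3/2)^{c_0Nj}(2CN^2)^{-N}. \]
For large $j$ this exceeds $2^N$. By Minkowski's theorem the box contains a
non-zero element of $\cO$, which is a contradiction.
\end{proof}

\section{Functions that vanish on an open set}\label{gap}

The spectrum of a non-zero function on $\TT$ that vanishes on an interval has
positive density; this is classical \cite{Levinson}. In several variables the
spectrum can have density $0$ (see the discussion in \cite{LO}), since it may lie on
a line. We show that it always has positive density along some lattice direction.

Fix $s\ge1$. A finite set $X\subset\ZZ^s$ is \emph{$D$-independent} if every
function on $X$ is the restriction of a polynomial of total degree at most $D$.
Subsets inherit this property. The first lemma uses an interpolation determinant,
as in transcendence theory \cite{Laurent}.

\begin{lemma}\label{det}
Let $h\in L^1(\TT^s)$ be non-zero and vanish on a non-empty open set. There is
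$\delta>0$ such that, for arbitrarily large integers $R$, the part of the spectrum
of $h$ in $[-R,R]^s$ is not $\delta R$-independent.
\end{lemma}

\begin{proof}
We may assume that $\|h\|_1\le1$ and that $h$ vanishes near $0$. Put
\[ W_R(z):=\prod_{i=1}^s\binom{2R}{R}^{-1}(z_i+2+z_i^{-1})^R
=\sum_nw_R(n)z^n,\qquad b_R(n):=\hat h(n)w_R(n). \]
The weights $w_R(n)$ vanish outside $[-R,R]^s$, and for each $n$ they are
non-decreasing in $R$. We have
\[ \sum_nb_R(n)z^n
=\int h(x)\,W_R(z_1e^{-2\pi ix_1},\dots,z_se^{-2\pi ix_s})\,dx . \]
On the support of $h$ the product $\prod_i\cos^2\pi x_i$ is bounded away from $1$.
By continuity, there are $\tau>0$ and $\rho\in(0,1/4)$ such that this integral is at
most $(2R+1)^se^{-2\tau R}$ in modulus whenever all $|z_i-1|\le3\rho$.

For a multi-index $\alpha$ put $\binom n\alpha:=\prod_i\binom{n_i}{\alpha_i}$.
Substitute $z_i=(1+u_i)(1+v_i)$ and apply Cauchy's estimates on
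$|u_i|=|v_i|=\rho$. This gives
\begin{equation}\label{moments}
\Big|\sum_nb_R(n)\binom n\alpha\binom n\beta\Big|
\le(2R+1)^s\rho^{-|\alpha|-|\beta|}e^{-2\tau R}.
\end{equation}
Cauchy's estimate for $\prod_i(1+u_i)^{n_i}$ on $|u_i|=\delta<1$ also gives
\begin{equation}\label{binom}
\Big|\binom n\alpha\Big|\le\delta^{-|\alpha|}(1-\delta)^{-sR}
\qquad(n\in[-R,R]^s).
\end{equation}

Let $X_R:=\{n:|b_R(n)|\ge e^{-\tau R}\}$ and $\sigma:=2^{-s-3}\tau$. The terms with
$n\notin X_R$ can be removed from \eqref{moments} using \eqref{binom}. So if
$\delta$ is small enough, then for all large $R$ and all
$|\alpha|,|\beta|\le\delta R$,
\begin{equation}\label{entries}
\Big|\sum_{n\in X_R}b_R(n)\binom n\alpha\binom n\beta\Big|\le e^{-(\tau-\sigma)R}.
\end{equation}

The sets $X_R$ increase, are eventually non-empty, and have at most $(2R+1)^s$
elements. Hence $N:=|X_R|\le2^{s+1}|X_{R/2}|$ for infinitely many powers $R$ of
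$2$. On $X_{R/2}$ we have $|b_R|\ge|b_{R/2}|\ge e^{-\tau R/2}$. For these $R$,
therefore,
\[ \prod_{n\in X_R}|b_R(n)|\ge e^{-(\tau-2\sigma)RN}. \]

Suppose that $X_R$ is $\delta R$-independent. Then we can choose $N$ multi-indices
with $|\alpha|\le\delta R$ so that the matrix
$E=\big(\binom n\alpha\big)_{n\in X_R,\,\alpha}$ is non-singular. Its entries are
integers, so $|\det E|\ge1$. The entries of $E^{\mathsf T}\mathrm{diag}(b_R)E$ are
the sums in \eqref{entries}. Taking determinants,
\[ e^{-(\tau-2\sigma)RN}\le N^Ne^{-(\tau-\sigma)RN}. \]
Thus $e^{\sigma R}\le N\le(2R+1)^s$, which is false for large $R$.
\end{proof}

The second lemma is in the spirit of the polynomial method for joints
\cite{Quilodran}, with translation in place of differentiation.

\begin{lemma}\label{poly}
For each $\delta>0$ there are an integer $\ell$ and a number $\eta>0$ such that the
following holds for all large integers $R$. Suppose that
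$X\subset\ZZ^s\cap[-R,R]^s$ has at most $\eta R$ points on each line parallel to a
vector $v\in\ZZ^s$ with $0<|v|_\infty\le\ell$. Then $X$ is $\delta R$-independent.
\end{lemma}

\begin{proof}
Put $C_1:=8s(s+2)/\delta$, and choose $\ell$ so that
\begin{equation}\label{ell}
\sum_{j\ge1}(2j+2)^s\Big(\frac{C_1}{j\ell}\Big)^{s+2}<1 .
\end{equation}
Put
\[ \epsilon:=\frac{\delta}{2(2\ell+1)^s},\qquad
C_2:=\Big(\frac{3(\ell+1)s}{\epsilon}+1\Big)^s,\qquad \eta:=\frac1{2C_2}. \]

We claim that, for non-empty $Y\subset X$ and $0<|v|_\infty\le\ell$, some
polynomial of degree at most $\epsilon R$ vanishes on $Y\cap(Y-v)$ but not on all
of $Y$. Suppose not, and let $P$ have degree at most $\epsilon R$ and vanish on $Y$.
Then $P(\cdot+v)$ vanishes on $Y\cap(Y-v)$, and hence on $Y$. By repetition, $P$
vanishes on $Y':=Y+\{0,1,\dots,R\}v$. So the restrictions to $Y'$ of the
polynomials of degree at most $\epsilon R$ form a space of dimension at most $|Y|$.

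On the other hand, $|Y'|\ge|Y|/\eta$ by the hypothesis on lines. The set $Y'$ is
covered by at most $C_2$ lattice cubes with $\lfloor\epsilon R/s\rfloor+1$ points
on each edge, and each such cube is $\epsilon R$-independent. So the dimension is
at least $|Y'|/C_2\ge2|Y|$. This contradiction proves the claim.

If $X$ is not $\delta R$-independent, there is a non-zero real function $a$ on $X$
orthogonal to all polynomials of degree at most $\delta R$. For each $v$ in turn,
multiply $a$ by the polynomial given by the claim, with $Y$ the current support.
The result $a'$ is non-zero and orthogonal to all polynomials of degree at most
$\delta R/2$. Distinct points of its support are more than $\ell$ apart in the
maximum norm.

Let $n$ be the largest odd integer not exceeding $\delta R/(2s(s+2))$, and let
$T_n$ be the Chebyshev polynomial. With the right sign, the polynomial
\[ p(t):=\pm\frac{2R}{nt}\,T_n\Big(\frac t{2R}\Big) \]
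satisfies $p(0)=1$ and $|p(t)|\le\min(1,C_1/|t|)$ for $|t|\le2R$. Let $y$ be a point
where $|a'|$ is largest, and put $P(x):=\prod_ip(x_i-y_i)^{s+2}$. This has degree at
most $\delta R/2$, and $P(y)=1$. At most $(2j+2)^s$ points of the support satisfy
$j\ell<|x-y|_\infty\le(j+1)\ell$. By \eqref{ell}, the sum of $|P|$ over the rest of
the support is less than $1$. So $a'$ is not orthogonal to $P$, a contradiction.
\end{proof}

Only finitely many directions occur in Lemma~\ref{poly}, and each can be
represented by a primitive vector. The two lemmas therefore give the gap theorem.

\begin{prop}\label{lines}
Let $h\in L^1(\TT^s)$ be non-zero and vanish on a non-empty open set. Then there
are $v\in\ZZ^s\setminus\{0\}$ and $\eta>0$ such that the spectrum of $h$ contains a
proportion at least $\eta$ of arbitrarily long arithmetic progressions with
difference $v$. \qed
\end{prop}

We say that a subset of a countable Abelian group has \emph{positive density} if it
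contains a fixed positive proportion of each term of some F\o lner sequence.

\begin{prop}\label{density}
Let $\Gamma$ be finitely generated of rank $s\ge0$, and let $S$ be a regular
Boolean spectrum which generates $\Gamma$. Then $[s]S$ has positive density.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Write
$\widehat\Gamma=\TT^s\times G$ with $G$ finite. There is a set $E$ with null
boundary and spectrum in $S$, whose spectrum contains a character $(n,\rho)$ with
$n\ne0$. The function
\[ x\longmapsto\sum_{y\in G}\chF_E(x,y)\overline{\rho(y)} \]
on $\TT^s$ is not almost everywhere constant. It is constant on some ball, because
$\partial E$ is closed and null. Subtract this constant and apply
Prop.~\ref{lines}. We obtain $v\in\Gamma$ of infinite order and arbitrarily long
progressions $J$ with difference $v$ such that $|S\cap J|\ge\eta|J|$, for a fixed
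$\eta>0$.

By Lemma~\ref{slices} and induction, the image of $[s-1]S$ in $\Gamma/\ZZ v$ contains
a proportion $\eta'>0$ of each term of a F\o lner sequence. Lift each term to a set
$\Phi_i\subset\Gamma$, choosing lifts in $[s-1]S$ where possible. Then take a
progression $J_i$ as above which is sufficiently long in terms of $\Phi_i$. The sets
$\Phi_i+J_i$ form a F\o lner sequence in $\Gamma$, and $[s]S$ contains a proportion
at least $\eta\eta'$ of each.
\end{proof}

\section{The role of the higher correlations}

The \emph{Bohr topology} of a discrete Abelian group is the weakest topology in
which all its characters are continuous. We need the theorem of Bogolyubov and
F\o lner \cite{Folner}: if $E$ has positive density in a countable Abelian group,
then $E+E-E-E$ is a Bohr neighbourhood of $0$.

We return to the notation of \S\ref{phases}. We assume that $k\ge4$, that $\Gamma$
has $r$ generators, and that $S$ generates $\Gamma$.

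\begin{lemma}\label{bohr}
If $Z\ne\{0\}$, then the Bohr closure of $[2r+2]\tS$ in $\tG$ contains a non-zero
element of $Z$.
\end{lemma}

\begin{proof}
Let $T$ be a finitely generated subgroup of the dual of $\tG$. By
Lemma~\ref{lift} we can apply Prop.~\ref{dilate} to $\tS$, obtaining $\Xi$ and $M$.
The set $[2r+2]\Xi$ is the closure of the image of $[2r+2]\tS$ in $\widehat T$. So we
must find a non-zero $z\in Z$, independent of $T$, with $z|_T\in[2r+2]\Xi$.

Let $Z'$ be generated by those elements of $Z$ that are integer combinations of at
most $r+1$ elements of $\tS$. We first check that $Z'=Z$ (compare
\cite{Pebody,CO}). Given a prime $p$, choose $r$ elements of $\tS$ whose images span
$\Gamma/p\Gamma$, and let $\Delta\subset\tG$ be the group they generate. Its image
in $\Gamma$ has finite index $m_p$ prime to $p$. Then $m_p\tS\subset\Delta+Z'$, and
so $m_pZ\subset(\Delta\cap Z)+Z'=Z'$. The integers $m_p$ have no common factor, so
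$Z=Z'$.

Suppose that $2Z\ne\{0\}$. Then there is $z=2\sum_{i=0}^ra_i\chi_i\ne0$ in $Z$, with
$\chi_i\in\tS$ and $a_i\in\ZZ$. By the Chinese remainder theorem, each $2a_i$ is a
sum of two integers prime to $M$. Hence $z|_T\in[2r+2]\Xi$.

Otherwise $Z=\{0,z\}$, since $Z\subset U(1)$, and $\tG$ has $r+1$ generators. The
values $\xi(t)$, for $\xi\in\tG$ and $t\in T$, then generate a finitely generated
subgroup of $U(1)$. Let $N$ be the order of its torsion subgroup. Apply
Lemma~\ref{slices} and Prop.~\ref{sumset} to $\tG/N\tG$. We find $\xi\in\tG$ with
$z+N\xi\in[2r+2]\tS$. Put $\omega:=N\xi|_T$. Multiplying by any
$u\equiv1\pmod{2M}$ gives
\[ z|_T+u\omega\in[2r+2]\Xi . \]
By the choice of $N$, the group $\omega(T)$ is torsion-free. Its dual, which is the
closure of $\ZZ\omega$, is thus connected and divisible. So $2M\ZZ\omega$ is dense
in this closure, and the points $u\omega$ come arbitrarily close to $0$. Hence
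$z|_T\in[2r+2]\Xi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Lambda\subset\RR^d$ be a regular model set whose internal group is a Lie
group. Suppose that the maximal compact subgroup of the internal group has
dimension $s$, and that the dual of this subgroup is generated by $r$ elements.
Then $\Lambda$ is determined by its correlations up to order
\[ k=\max(3,\,2r+4s+2). \]
\end{theorem}

\begin{proof}
By \S\ref{ms} we may assume that the scheme is reduced, and that a second model set
with the same $k$-point correlation comes from the same scheme. Apply
Prop.~\ref{phase} to the two windows. We must show that $Z=\{0\}$. This is clear if
$r=0$, so let $r\ge1$ and suppose that $Z\ne\{0\}$. Let $(0,\lambda)$, with
$\lambda\ne1$, be the element given by Lemma~\ref{bohr}. Fix
$0<\epsilon<|\lambda-1|/3$.

By Prop.~\ref{density}, the set $[s]S$ has positive density. Lift each of its
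elements to $[s]\tS$, and cover $U(1)$ by finitely many arcs of length $\epsilon$.
For one of these arcs, the set $E$ of elements whose lift has its second coordinate
in that arc has positive density. Then $B:=E+E-E-E$ is a Bohr neighbourhood of $0$
in $\Gamma$. Every $\chi\in B$ has a lift $(\chi,\mu)\in[4s]\tS$ with
$|\mu-1|\le2\epsilon$.

The two coordinate maps of $\tG$ are continuous for the Bohr topology. So there is
$(\chi,\lambda')\in[2r+2]\tS$ with $\chi\in B$ and $|\lambda'-\lambda|<\epsilon$.
Subtracting the lift of $\chi$ just described, we obtain
\[ (0,\lambda'/\mu)\in Z\cap[2r+4s+2]\tS . \]
By \eqref{noshort}, $\lambda'=\mu$. Thus $|\lambda-1|<3\epsilon$, a contradiction.
\end{proof}

The simplest internal groups that are not Lie groups contain the $p$-adic integers
$\ZZ_p$, as for the period doubling chain. Here the conclusion of \cite{DM} holds
without any hypothesis on the extinctions. The reduction modulo $p$ in the proof
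is modelled on Frenkel's proof of Chebotar\"ev's theorem \cite{Frenkel}.

\begin{theorem}\label{padic}
A regular model set whose reduced internal group is
$\RR^m\times\ZZ^n\times\ZZ_p$ is determined by its $2$- and $3$-point correlations.
\end{theorem}

\begin{proof}
Here $\Gamma=\ZZ[1/p]/\ZZ$, and $S$ is infinite because it generates $\Gamma$. We
claim that $S$ contains a coset of the subgroup of order $p^j$, for each $j$.

Consider the slices of Lemma~\ref{slices}. Suppose that each has a finite spectrum.
By Galois conjugation, $S$ then contains all elements of order $p^l$ for some
$l>j$, and these include such a coset.

Otherwise the indicator function $F$ of some slice has infinite spectrum. Let $F_l$
be its average over the cosets of $p^l\ZZ_p$. Since $F$ is locally constant off a
null set, there is $l\ge j$ such that $F$ is constant on a proportion at least
$1-p^{-j}$ of these cosets. Choose $l'>l$ with $F_{l'}\ne F_l$, and put $q:=p^{l'}$.
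Then $(F_{l'}-F_l)(x)=P(e^{2\pi ix/q})$, where $P\ne0$ is a polynomial of degree
less than $q$ whose exponents, divided by $q$, lie in $S$. We can write $P=P_1P_2$,
where $P_1$ is a product of $q-q/p^j$ factors $z-\zeta$ with $\zeta^q=1$, and
$\deg P_2<q/p^j$.

Extend the $p$-adic absolute value to $\CC$, and scale $P_2$ so that its largest
coefficient has absolute value $1$. In the residue field every $\zeta$ becomes $1$,
so
\[ \bar P=(z-1)^{q-q/p^j}\bar P_2=\bar P_2\sum_{i=0}^{p^j-1}z^{iq/p^j},
\qquad\bar P_2\ne0 . \]
There is no cancellation on the right, and the claim follows.

Now apply Prop.~\ref{phase} with $k=3$. Let $\chi_1+\dots+\chi_N=0$ be any relation
in $S$. By the claim, there is $\xi$ such that all the points
$\xi_i:=\xi+\chi_1+\dots+\chi_i$, $0\le i\le N$, lie in $S$. Then
$c(\chi_i)=c(\xi_i)/c(\xi_{i-1})$, and the product of these numbers is $1$. Hence
$Z=\{0\}$.
\end{proof}

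\section{Counterexamples}\label{CE}

By \S\ref{phases}, windows which are not translates of each other are separated by
a correlation of some order. We show that this order can be large.

\subsection{A periodic example}\label{PE}
Let $r\ge1$, and let $q_0,\dots,q_r,q$ be distinct odd primes with $q>r+1$. Put
\[ V:=\Big\{x\in(\ZZ/2\ZZ)^{r+1}:\sum_{i=0}^rx_i=0\Big\},\qquad
G:=V\times\prod_{i=0}^r\ZZ/q_i\ZZ\times\ZZ/q\ZZ . \]
The group $G$ has $r$ generators. Let
$P_j:=\{(0,0),(1,1)\}\subset\ZZ/2\ZZ\times\ZZ/q_j\ZZ$. For $b\in\{0,1\}$ define
\[ E_b:=\{(x,y,j)\in G:\ 0\le j\le r,\ (x_j+b\,\delta_{j0},\,y_j)\in P_j\}. \]

Fix a pattern of at most $2r+1$ points. We count its translates by $(x,y,j)$ that
lie in $E_b$, for a fixed $j$. The count is $0$ for both values of $b$ unless the
last coordinates of all the translated points lie in $\{0,\dots,r\}$. In that case,
the points with last coordinate $i$ impose conditions on $(x_i,y_i)$ only.
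Substituting $x_0$ for $x_0+b$, the count becomes
\[ \sum_{x_0+\dots+x_r=b}\ \prod_{i=0}^rn_i(x_i), \]
where $n_i(x_i)$ is the number of admissible $y_i$. Some last coordinate $l$ occurs
at most once, and then $n_l$ is constant, equal to $1$ or $q_l$. So the count does
not depend on $b$. Thus $E_0$ and $E_1$ have the same $(2r+1)$-point correlation.

Suppose that $E_1=E_0+(x,y,j)$. Then $j=0$, since $\{0,\dots,r\}$ has no non-zero
period modulo $q$. No $P_i$ has a non-zero period either, so $x_0=1$ and $x_i=0$ for
$i\ge1$. This contradicts $x\in V$. Hence Thm.~\ref{finite} is sharp for every $r$.

\subsection{Aperiodic examples}\label{AE}
Let $0\le s\le r$, $N:=2qq_0\cdots q_r$ and $K:=\TT^s\times(\ZZ/N\ZZ)^{r-s}$. We can
embed $G$ in $K$. For any $d\ge1$ and $m\ge r$, the group $H:=\RR^m\times K$ is the
internal group of a scheme for $\RR^d$. Indeed, start from a scheme with internal
space $\RR^m$, so that $L\simeq\ZZ^{d+m}$. Adjoin to its star map a surjection
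$L\to(\ZZ/N\ZZ)^{r-s}$ and a Haar-random homomorphism $L\to\TT^s$. The characters of
$L$ coming from $\RR^m$ form a null set, and only the trivial one has finite order.
So almost surely no non-trivial character of $H$ annihilates the image of $L$,
which is therefore dense.

Let $U$ be a small closed ball about $0$ in $\RR^m\times\TT^s$, and put
$\Sigma_b:=E_b+U$. Then
\[ \widehat{\chF_{\Sigma_b}}(\chi)
=\widehat{\chF_U}(\chi)\sum_{e\in E_b}\overline{\chi(e)} . \]
By \eqref{products}, the windows $\Sigma_0$ and $\Sigma_1$ give the same
$(2r+1)$-point correlation. A translation between them would match their connected
components, and so would take $E_0$ to $E_1$. Thus, for all $d\ge1$, $r\ge1$ and
$0\le s\le r$, the order in Thm.~\ref{main} cannot be lowered to $2r+1$.

\subsection{An example that no finite order determines}
Let $K:=\prod_{r\ge1}\TT^r$ and $H:=\RR\times K$. As in \S\ref{AE}, this is the
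internal group of a scheme for $\RR^d$. For each $r$, embed the group of
\S\ref{PE} in $\TT^r$ and thicken its sets $E_b$ by a small ball, obtaining
$W^r_b\subset\TT^r$. Let $\Sigma$ be the closure of
\[ \bigcup_{r\ge1}\Big[\frac1{2r+1},\frac1{2r}\Big]\times\{y\in K:y_r\in W^r_0\}. \]
This is a window. Let $\Sigma_r$ be the window obtained on replacing $W^r_0$ by
$W^r_1$, for a single $r$. In $\cI^{(2r+1)}_\Sigma$, the integral over $K$ is a
product of correlations of the sets $W_0^i$, each of order at most $2r+1$. Hence
$\Sigma$ and $\Sigma_r$ give the same $(2r+1)$-point correlation. A translation
between them would have real component $0$, and would take $W^r_0$ to $W^r_1$. So
the model sets with window $\Sigma$ are not determined by their correlations up to
any finite order.

\section{Connections with point processes}

The hull of a regular model set carries a unique translation invariant probability
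measure \cite{Schlottmann}, which makes it a uniformly discrete ergodic point
process. Its reduced moment measures are the correlations, and together they
determine its law \cite{Dworkin}. Its Fourier module is the dual of
$(\RR^d\times H)/\cL$, taken in the reduced scheme. This module is finitely
generated exactly when $H$ is a Lie group. Thm.~\ref{main} can thus be restated as
follows.

\begin{theorem}
Suppose that the point process of a regular model set has a finitely generated
Fourier module, and let $r,s$ be the invariants of its reduced internal group. Then
it is determined, among the point processes of all regular model sets, by its
moments of order at most $\max(3,2r+4s+2)$. \qed
\end{theorem}

No such bound can be read off from the criterion of \cite{LM}. For instance, take
$H=\RR\times\ZZ/p_1\cdots p_n\ZZ$ with distinct primes $p_i$, and a window without
periods in which each slice depends on only one of the primes. At least $n$ Bragg
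positions are needed to represent some elements of the Fourier module, yet four
moments suffice.

Two questions remain open. The first is whether $\max(3,2r+2)$ is the right order
when $K$ contains a torus. The second is whether some finite order suffices for
groups such as $K=\ZZ_p^2$ or $K=\prod_p\ZZ_p$, which are covered neither by our
theorems nor by our counterexamples.

\end{document}
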